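# Complete Symbolic Execution for Non-Clifford Quantum Error Correction Programs

Claude

*Autonomous unpublished manuscript*

## Abstract

The symbolic execution of Fang and Ying verifies quantum error correction (QEC) programs made of Clifford operations. We extend it to programs that perform universal encoded computation. Given a program divided into stages, we construct one Boolean formula whose unsatisfiability proves that the program applies the intended logical unitary under every tolerated error pattern. For programs that return to normal operation after one error-free stage, the converse holds too. The formula grows linearly with the number of stages and polynomially with their size. It is exponential only in a parameter called the excess, which is zero for transversal $T$ and $CCZ$ gates on CSS codes and for magic-state injection, however many logical qubits are involved. Exact verification of these programs is therefore coNP-complete, although they implement arbitrary Clifford+$T$ circuits. Without the excess bound, or without either of two recovery conditions, the problem is $\mathrm{C_=P}$-hard.

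## 1 Introduction

QEC experiments now produce logical non-Clifford resources as well as memories [26]. Programs for such machines alternate layers of $T$ or $CCZ$ gates with logical Hadamard gates, syndrome extraction and decoding. A Pauli error that crosses a $T$ gate need not remain a Pauli error, so a decoder that protects a memory can silently corrupt a computation. We ask:

> *Can one SAT query of polynomial size decide whether such a program computes the right unitary under all tolerated errors, even when the computation is too hard to simulate?*

Fang and Ying [1] treat Clifford programs by making the signs of stabilizer generators symbolic. Their adequacy theorem reduces correctness on the code space to two symbolic inputs. Later verifiers handle non-Pauli errors by a heuristic [2], or move the non-Clifford components into the input [3]. Recent simulators follow noisy magic-state protocols in polynomial time [4–7]. They cannot remain efficient when wide non-Clifford layers alternate with Hadamard gates, unless BPP = BQP.

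Our approach never represents the logical state. In a correct program, every stage acts on the logical qubits as a multiple of a unitary, whatever errors have occurred. Hence the executions that are possible do not depend on the logical state. An execution with errors can then be compared with one whose last faulty stage is error-free, and the two differ logically in only two consecutive stages. We show that these comparisons are necessary as well as sufficient, and that a failed comparison has a short witness.

**Contributions and outline.** After the background (§2) and an example (§3), we present:

- An exact *symbolic execution that never forks* (§4).
- An *adequacy theorem* that reduces end-to-end correctness to conditions on adjacent stages (§5).
- A representation of a stage *relative to its intended non-Clifford layer*, with size governed by the excess (§6).
- Our main result, a *soundness and completeness theorem* for a formula of size $m\,2^{O(b)}N^{O(1)}$ plus the error constraint. Here the program has $m$ stages of size $N$ and excess $b$ (§7).
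- *Hardness results* showing why the hypotheses are needed (§8).

Related work is in §9 and open problems are in §10. The results are theoretical: we bound the size of the query and report no implementation.

## 2 Background

### 2.1 Circuits and Exact Arithmetic

Let $\omega=e^{i\pi/4}$, $T=\mathrm{diag}(1,\omega)$ and $S=T^2$. We write $A\propto B$ if $A$ and $B$ are nonzero scalar multiples of each other, with neither equal to zero.

A *stabilizer circuit* is built from $H$, $S$, CNOT, $|0\rangle$, $\langle0|$ and the scalars $\omega$ and $2^{\pm1/2}$. It may be non-unitary or zero. A *circuit* may also contain $T$ gates. We count $T^\dagger=TS^\dagger$ as one $T$ gate.

**Fact 2.1** ([15, §4.1], [16]). *Any matrix entry of a stabilizer circuit can be computed exactly, phase included, in polynomial time. The positions of its nonzero entries form an affine space over $\mathbb F_2$ or the empty set, and this set is computable in polynomial time.*

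A *stabilizer sum* is an explicit sum of stabilizer circuits. For two such sums, $\mathrm{tr}(A^\dagger B)$ is computable in polynomial time by closing the wires of each term with Bell pairs. So we can test $A=0$ and $A=B$. We can also test $A\propto B$, by the equality case of Cauchy–Schwarz.

### 2.2 Codes and Syndrome Spaces

An $[[n,k]]$ stabilizer code is given by a Clifford circuit $W$. Its generators are $g_i=WZ_{k+i}W^\dagger$. For $s\in\mathbb F_2^{n-k}$, put
$$E^s=W(I\otimes|s\rangle).$$
The range of this isometry is the *syndrome space* stabilized by all $(-1)^{s_i}g_i$. The *encoder* is $E=E^0$. An ancilla in state $|0\rangle$ counts as a code qubit with generator $Z$.

## 3 Running Example: Transversal $T$ on the Bit-Flip Code

Take $W=\mathrm{CNOT}_{12}\mathrm{CNOT}_{13}$, so $E|x\rangle=|xxx\rangle$. The following stage implements the logical gate $HT$.

```
1  T q1; T† q2; T q3
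2  measure Z1Z2 and Z1Z3
3  if the syndrome points to qubit r { X qr }
4  if it points to qubit r { S qr for r = 1,3;  S† qr for r = 2 }
5  W; H q1; W                                  // logical H
6  inject an X error on at most one qubit
```

The program repeats this stage and ends with an error-free copy of lines 2–3.

Suppose a stage starts in the code space and line 6 flips $q_1$. The result is $X_1E\,HT=E^{11}(XHT)$. The next stage starts from $E^{11}=X_1EX$. Since $TXT^\dagger=\omega XS^\dagger$, that stage produces $\omega E(HTX)$ if it has no new error. Neither logical action is $HT$, but
$$(HTX)(XHT)=(HT)^2.$$

If we delete line 4, we obtain the ordinary memory decoder. The product becomes $HT^\dagger HT$, so the program has a bug. In both cases two adjacent stages settle the matter, regardless of the computation around them.

## 4 Symbolic Execution of Staged Programs

### 4.1 Language

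**Syntax.** We use the language of [1] with Clifford+$T$ gates and a statement for postselection:
$$P::=x:=a\mid \bar y:=F(\bar x)\mid U\,\bar q\mid x:=\texttt{measure}\ q\mid\texttt{reject}\mid P;P\mid \texttt{if}\ a\ \{P\}\ \texttt{else}\ \{P\}.$$
The empty program is allowed. Variables are Boolean and initially zero. An external call, such as a decoder, may return any value allowed by its *contract* $C_F(\bar x,\bar y)$. A contract is a Boolean circuit that allows at least one output for each input. The statement `reject` raises a flag, and the execution is discarded at the end of the stage.

A *staged program* consists of:

- Stages $P_1;\dots;P_m$ on $n$ qubits, and encoders $E_0,\dots,E_m$ of $[[n,k]]$ codes.
- Unitary targets $V_j=G_j\Lambda_j$ on $k$ qubits. Here $\Lambda_j$ is a diagonal gate given by a $\{\mathrm{CNOT},T\}$ circuit, such as any product of $T$, $CS$ and $CCZ$ gates. The factor $G_j$ is a Clifford+$T$ circuit, typically Clifford.
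- Error bits $e=(e_1,\dots,e_m)$. The vector $e_j$ is read only by stage $j$, usually to switch on Pauli errors at arbitrary locations.
- A Boolean circuit $\Phi(e)$ describing the tolerated errors.

We require $\Phi(0)=1$. We also require that if $e$ is tolerated, so is each *truncation* $(e_1,\dots,e_j,0,\dots,0)$. Upper bounds on the number of errors, in total or per time window, have this property. The last stage has no error bits, which can be arranged by appending an empty stage.

Let $N$ bound $n$ and the size of each stage, including its contracts, encoders and target.

**Semantics.** A *branch* $\beta$ of stage $j$, from a given classical state, fixes $e_j$ and the results of the measurements and calls it executes. It is *error-free* if $e_j=0$, and *accepts* if it does not execute `reject`. Its circuit $K(\beta)$ is the product of its gates and measurement projectors. If we fix $e_j$ and a deterministic answer to every call, then
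$$\sum_\beta K(\beta)^\dagger K(\beta)=I.\tag{1}$$

A *path* $\pi=\beta_1\cdots\beta_j$ is a sequence of consecutive branches whose errors, padded with zeros, satisfy $\Phi$. It is *complete* if $j=m$. Put
$$K(\pi)=K(\beta_j)\cdots K(\beta_1)E_0.$$
A *run* is a path with $K(\pi)\neq0$ whose branches all accept.

**Definition 4.1.** The program is *correct* if $K(\pi)\propto E_mV_m\cdots V_1$ for every complete run $\pi$.

Thus, for every logical input, every accepted outcome of positive probability gives the intended output. With identity targets and a fixed code, this is the property studied in [1].

### 4.2 Execution without Forking

We use guarded execution, as in bounded model checking [25]. A symbolic configuration has three parts: a store $\tilde\sigma$ of Boolean expressions, a list $\tilde K$ of guarded circuit elements, and a condition $\varphi$. Expressions share their subterms. A statement is executed under a guard $g$, initially true.

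| Statement | Effect under guard $g$ |
|---|---|
| $x:=a$ | Set $\tilde\sigma(x)$ to "if $g$ then $\tilde\sigma(a)$ else $\tilde\sigma(x)$". |
| $\bar y:=F(\bar x)$ | Take fresh $\bar z$. Conjoin $g\Rightarrow C_F(\tilde\sigma(\bar x),\bar z)$ to $\varphi$. Assign $\bar z$ to $\bar y$ under $g$. |
| $U\,\bar q$ | Append $U_{\bar q}$ with guard $g$. |
| $x:=\texttt{measure}\ q$ | Take fresh $z$. Append the projectors onto 0 and 1, with guards $g\wedge\neg z$ and $g\wedge z$. Assign $z$ to $x$ under $g$. |
| `reject` | Assign 1 to the rejection flag under $g$. |
| $P;P'$ | Execute $P$, then $P'$, both under $g$. |
| `if` $a$ $\{P\}$ `else` $\{P'\}$ | Let $h=\tilde\sigma(a)$. Execute $P$ under $g\wedge h$, then $P'$ under $g\wedge\neg h$. |

**Lemma 4.2 (Exactness).** *Executing a stage yields one configuration and adds $O(N)$ Boolean gates. The valuations satisfying $\varphi$ describe exactly the branches of the stage. Under such a valuation, $\tilde\sigma$ gives the final classical state, and the elements of $\tilde K$ with true guards form $K(\beta)$.*

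The proof is in Appendix A.

## 5 Adequacy

This section removes the logical state from the verification problem. Its proofs are in Appendix B.

### 5.1 Live Paths

Deciding whether $K(\pi)\ne0$ is hard in general. We replace this condition by one that passes only a syndrome from each stage to the next.

**Definition 5.1.** The empty path is *live*, with $J=E_0$. A path $\pi\beta$ of length $j$ is live if $\pi$ is live, $\beta$ accepts, and $K(\beta)J(\pi)$ is nonzero with range inside the range of some $E_j^s$. We then put
$$J(\pi\beta)=E_j^s,\qquad A(\pi\beta)=J(\pi\beta)^\dagger K(\beta)J(\pi).$$

The operator $A(\pi\beta)$ is the logical action of the last branch. If $A_1,\dots,A_j$ are the actions along a live path $\pi$, then
$$K(\pi)=J(\pi)D(\pi),\qquad\text{where } D(\pi)=A_j\cdots A_1.\tag{2}$$
Nonzero operators can have product zero, so a live path need not be a run.

### 5.2 Recovering Programs

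For a live path $\pi$ of length $j-1$ and a path $\pi\beta$, consider three conditions.

- **(R1)** If $\beta$ accepts, the range of $K(\beta)J(\pi)$ lies in one syndrome space of $E_j$.
- **(R2)** If $\beta$ is error-free and rejects, then $K(\beta)J(\pi)=0$.
- **(R3)** If $\pi\beta$ is live, and both $\beta$ and the preceding branch (if any) are error-free, then $A(\pi\beta)\propto V_j$.

**Definition 5.2.** The program is *recovering* if (R1)–(R3) hold whenever the live path $\pi$ is a run.

Condition (R1) holds if the stage ends with a fixed Clifford circuit measuring all generators, followed by Pauli corrections. Pauli errors in that circuit can be commuted to its end, so they change only the reported outcomes and a final Pauli operator.

Conditions (R2) and (R3) hold if an error-free stage never rejects, always ends in the code space, and implements its target on code states. A stage may contain many syndrome rounds. None of the conditions says that errors are corrected properly: both programs of §3 are recovering.

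**Lemma 5.3.** *In a recovering program:*

1. *Every run is live.*
2. *Every run $\pi$ extends, with no further errors, to a nonempty family of complete runs $\rho$ satisfying $\sum_\rho K(\rho)^\dagger K(\rho)=K(\pi)^\dagger K(\pi)$.*
3. *If a complete run has no errors after stage $j$, then $A_i\propto V_i$ for $i\ge j+2$. If it has no errors at all, this holds for every $i$.*

### 5.3 Reduction to Adjacent Stages

**Theorem 5.4 (Adequacy).** *A staged program is recovering and correct if and only if (R1)–(R3) hold after every live path and the following conditions hold.*

- **(L1)** *Every action along a live path is proportional to a unitary.*
- **(L2)** *Every complete live path has $J=E_m$.*
- **(L3)** *Let $\pi\beta$ and $\pi\beta'$ be live of length $j<m$, and let $\pi\beta\gamma$ be live, with $\beta'$ and $\gamma$ error-free. Then*
$$A(\pi\beta\gamma)\,A(\pi\beta)\ \propto\ V_{j+1}\,A(\pi\beta').$$

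*In that case the live paths are exactly the runs.*

## 6 Non-Clifford Stages as Stabilizer Sums

To test these conditions we need short descriptions of the actions. Expanding $t$ gates $T$ one at a time gives $2^t$ terms. In QEC circuits, however, the bit values at those gates obey many linear constraints. The proofs for this section are in Appendix C.

### 6.1 Cubic Rank

Let $\Gamma$ be a circuit with $t$ gates $T$. For $y\in\mathbb F_2^t$, obtain $\Gamma_y$ by replacing the $i$-th of them with $|y_i\rangle\langle y_i|$. Then
$$\Gamma=\sum_y\omega^{|y|}\,\Gamma_y,$$
where $|y|$ is the Hamming weight. The *support* $\{y:\Gamma_y\neq0\}$ is empty or a coset $y_0+Y$ of a subspace, as Appendix C shows. Define
$$\tau(u,v,w)=\sum_iu_iv_iw_i\bmod 2,\qquad \mathrm{Rad}=\{u\in Y:\tau(u,v,w)=0\ \text{ for all }v,w\in Y\}.$$
The form $\tau$ is familiar from triorthogonal codes and phase polynomials [17, 18].

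**Definition 6.1.** The *cubic rank* of $\Gamma$ is $\dim Y-\dim\mathrm{Rad}$, or zero if the support is empty.

**Lemma 6.2.** *The cubic rank $r$ is computable in polynomial time. In time $2^r|\Gamma|^{O(1)}$ one can write $\Gamma$ as a stabilizer sum with at most $2^r$ terms.*

### 6.2 Excess

A stage that applies many logical $T$ gates has large cubic rank. We therefore divide out the intended layer first.

**Definition 6.3.** Let $\pi$ be live of length $j-1$. The *excess* of a path $\pi\beta$ is the cubic rank of
$$K(\beta)\,J(\pi)\,\Lambda_j^\dagger.$$
The program has *excess at most $b$* if this rank is at most $b$ whenever $\pi$ is a live run, and every $G_j$ has cubic rank at most $b$.

Often a single branch certifies zero excess for all the others. A *CSS circuit* consists of CNOT, $X$, $|0\rangle$, $|+\rangle$, $\langle0|$, $\langle+|$ and the phase gates $Z,S,CZ,T$. Its *skeleton* $\Gamma^\circ$ is obtained by deleting the phase gates.

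**Proposition 6.4.** *Let $\Gamma$ be a CSS circuit with $\Gamma=\lambda\Gamma^\circ\ne0$ and $|\lambda|=1$. Insert or delete any $X,Z,S,CZ$ gates, and then compose with any stabilizer circuits. The result has cubic rank zero.*

This is a version, suited to our setting, of the phenomenon behind the simulators of [4–7]. Pauli errors are insertions of the stated kind. So are changes of the input syndrome and of the outcomes of $X$ and $Z$ measurements.

Consider, then, a stage made of a CSS gadget followed by an arbitrary Clifford program. Suppose the gadget's conditional gates lie in $\{X,Z,S,CZ\}$, its input encoder $E$ is a CSS circuit without phase gates, and one of its branches $K$ satisfies
$$KE=\lambda K^\circ E\Lambda_j\neq0,\qquad|\lambda|=1.\tag{3}$$
The skeleton of $\Lambda_j$ is the identity, so every branch of the stage has excess zero.

**Example 6.5.** Equation (3) holds in the following cases.

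- *Transversal gates.* A layer $U$ of $T^{\pm1}$, $CS$ and $CCZ$ gates with $UE=E\Lambda_j$ has skeleton $I$.
- *Injection.* The branch $\langle0|_2\,\mathrm{CNOT}_{12}\,(I\otimes T|+\rangle)$ equals $T/\sqrt2$, and its skeleton equals $I/\sqrt2$.
- *Checked injection.* The check $T|+\rangle\langle+|T^\dagger$ fixes $T|+\rangle$, and its skeleton fixes $|+\rangle$. Any number of these checks may precede injection.
- *Parallel gadgets.* Equation (3) is preserved by tensor products.

The Clifford part of the stage may perform logical Hadamard gates and error correction. Programs of excess zero thus implement all Clifford+$T$ circuits.

## 7 Soundness and Completeness Theorem

The proofs for this section are in Appendix D. Fix $b$, and call a path $\pi\beta$ with $\pi$ live *bad* if its excess exceeds $b$ or its last branch violates (R1)–(R3), (L1) or (L2). The two lemmas assume that every $G_j$ has cubic rank at most $b$.

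**Lemma 7.1 (One stage).** *One can decide in time $2^{O(b)}N^{O(1)}$ whether $\pi\beta$ is bad. If it is not, one can also decide whether it is live and find its new syndrome. The only information needed about $\pi$ is its syndrome and whether its last branch is error-free.*

**Lemma 7.2 (Two stages).** *Suppose none of the three paths in (L3) is bad. Then (L3) fails if and only if there is a witness of $4k$ bits, which can be checked in time $2^{O(b)}N^{O(1)}$ from the three branches and their input syndromes.*

The witness lets the solver search for a faulty matrix entry, so the layer $\Lambda_{j+1}$ is never expanded.

**The formula.** Execute each stage symbolically twice. The *main copy* $\beta_j$ has symbolic errors, and the *shadow copy* $\beta'_j$ has none. Both start from the classical state and syndrome left by $\beta_{j-1}$. Between stages, the quantum part of the configuration is thus a list of generators with symbolic signs, as in [1].

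Compile Lemmas 7.1 and 7.2 into Boolean circuits that read the guards of $\tilde K$. Define three predicates:

- $\mathit{bad}(\beta)$: the copy's contracts hold, and it makes the path bad.
- $\mathit{good}(\beta)$: the copy's contracts hold, and the extended path is live and not bad.
- $\mathit{wit}_j$: a block of $4k$ fresh bits witnesses failure of (L3) for $(\beta,\beta',\gamma)=(\beta_j,\beta'_j,\beta'_{j+1})$.

With $\ell_j=\bigwedge_{i\le j}\mathit{good}(\beta_i)$, put
$$\mathrm{Bug}_b=\Phi(e)\wedge\Big[\bigvee_{j\le m}\big(\ell_{j-1}\wedge \mathit{bad}(\beta_j)\big)\ \vee\ \bigvee_{j<m}\big(\ell_j\wedge \mathit{good}(\beta'_j)\wedge \mathit{good}(\beta'_{j+1})\wedge \mathit{wit}_j\big)\Big].$$
If some $G_j$ has cubic rank above $b$, set $\mathrm{Bug}_b$ to true instead.

**Theorem 7.3 (Main theorem).** *For every staged program and every $b$, the Boolean circuit $\mathrm{Bug}_b$ has at most*
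$$|\Phi|+m\cdot2^{O(b)}\cdot N^{O(1)}$$
*gates and can be constructed in time polynomial in this bound. It is unsatisfiable if and only if the program is recovering, has excess at most $b$, and is correct.*

Soundness needs neither hypothesis, because the formula checks both. When they hold, a satisfying assignment points to a real failure.

**Corollary 7.4.** *Suppose the program is recovering and has excess at most $b$. If a satisfying assignment has error pattern $e$, then some truncation of $e$ produces an incorrect complete run.*

**Corollary 7.5.** *For each constant $c\ge0$, the set of correct recovering programs of excess at most $c\log N$ is coNP-complete.*

To recover the setting of [1], regard a Clifford program without `reject` as one stage followed by an empty stage. Its excess is zero, and it is recovering whenever it is correct. So $\mathrm{Bug}_0$ decides its correctness outright. The size stays polynomial under conditional Clifford gates and conditional measurements, on which the rules of [1] fork.

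## 8 Necessity of the Hypotheses

Condition (R1) makes the syndromes, and hence the excess, well defined along all runs. None of the other hypotheses can simply be removed.

**Theorem 8.1.** *Deciding correctness is $\mathrm{C_=P}$-hard for each of these classes:*

1. *recovering programs with $k=1$, one error bit and unrestricted excess;*
2. *programs of excess zero satisfying (R1) and (R2);*
3. *programs of excess zero satisfying (R1) and (R3).*

The proof is in Appendix E. An exact polynomial-time translation into unsatisfiability for any of these classes would give $\mathrm{C_=P}\subseteq\mathrm{coNP}$. Since $\mathrm{PH}\subseteq\mathrm{BP}\cdot\mathrm{C_=P}$ [21], the polynomial hierarchy would collapse.

## 9 Related Work

### 9.1 Verification of QEC Programs

Symbolic errors, symbolic measurement outcomes and decoder contracts come from Fang and Ying [1]. Kliuchnikov, Beverland and Paetznick [13] verify stabilizer circuits for all inputs and outcomes. Veri-QEC [2] has a program logic that covers $T$ gates, with a heuristic for the verification conditions arising from non-Pauli errors. Chen et al. [3] verify the fault tolerance of gadgets, including some loops that we do not treat. They assume correct error-free behavior and absorb non-Clifford components into the inputs. Other recent work analyzes the fault tolerance of magic-state preparation [9, 10]. *We know of no earlier polynomial-size condition that is both sound and complete for the end-to-end correctness of a universal class of QEC programs.*

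### 9.2 Simulation of Non-Clifford QEC

Surti, Daguerre and Kim [4] propagate Pauli faults to Clifford errors. Takada, Bartlett and Williamson [5] and Cercelescu, Koch and Pesah [6] obtain simulation that is also polynomial in the number of logical qubits. Kim [7] treats circuits whose non-Clifford rotations commute. Magdalena de la Fuente and Scruby [8] bound the failure rates of non-Clifford blocks without tracking the logical state.

Section 6 is close in spirit to these works. It also draws on stabilizer decompositions [15] and on simulation through low-degree polynomials [19]. For a single gadget, compiling one of these simulators into SAT would be a natural alternative. *Our advance is the exact treatment of arbitrarily many non-commuting logical layers, each of arbitrary width*, through Theorem 5.4 and Lemma 7.2.

### 9.3 Composition and Complexity

Reasoning about adjacent gadgets goes back at least to the extended rectangles of Aliferis, Gottesman and Preskill [11]. Later composition theorems include [12, 14]. *These results give sufficient conditions.* Completeness requires a converse, which Theorem 5.4 supplies for recovering programs.

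Theorem 8.1 adapts known sources of hardness: cubic exponential sums [20] and exact identity checking [22, 23]. Zhang and Zhang [27] found a related jump in simulation complexity between the third and fourth levels of the Clifford hierarchy.

## 10 Conclusion and Future Directions

For recovering programs of logarithmic excess, exact verification of universal encoded computation lies in the same complexity class as verification of Clifford programs. Three questions remain.

1. *Practical encodings.* Our polynomial bound uses a generic translation of algorithms into circuits. A usable tool would need a specialized encoding.
2. *Slower recovery.* Stages can be merged, but this may increase the excess. We do not know whether recovery spread over a constant number of wide, non-commuting layers can be verified in coNP.
3. *Loops and non-unitary targets.* Our programs are loop-free, and the adequacy proof uses the invertibility of the target.

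## A Omitted Proofs in Section 4

**Proof of Lemma 4.2.** Fix a valuation. We prove two claims by induction on the statement.

- If the guard is false, the values of $\tilde\sigma$, $\tilde K$ and $\varphi$ are unchanged.
- If the guard is true, the rules perform the statement with the fresh symbols as measurement and call results. The condition $\varphi$ gains exactly the contracts of the executed calls.

For atomic statements, both claims are read from the table. For sequences, apply the induction hypothesis twice. In a conditional, $h$ is evaluated before either arm. So if $g$ is true, exactly the selected arm has a true guard, and if $g$ is false, neither does.

The fresh symbols are distinct, so every branch arises from some valuation. Each rule adds a number of gates linear in the size of its expression or contract. ∎

## B Omitted Proofs in Section 5

**Proof of Lemma 5.3.**

(1) Induct on the length. If $\pi\beta$ is a run, so is $\pi$, which is therefore live. By equation (2), $0\ne K(\pi\beta)=K(\beta)J(\pi)D(\pi)$. Hence $K(\beta)J(\pi)\neq0$, and (R1) makes $\pi\beta$ live.

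(2) Fix a deterministic answer to every call, and consider all error-free completions of $\pi$. They are paths, since they have the same padded error pattern as $\pi$. Repeated use of equation (1) gives the stated sum. Discard the completions with $K(\rho)=0$. At least one remains because $K(\pi)\neq0$.

Along a remaining completion, suppose a prefix $\pi'$ extending $\pi$ is a run. It is live by part (1), and the next branch $\beta$ has $K(\beta)J(\pi')\neq0$. By (R2), $\beta$ accepts, so $\pi'\beta$ is a run. By induction, the whole completion is a run.

(3) This follows from part (1) and (R3). ∎

**Proof of Theorem 5.4.** On either side of the equivalence the program is recovering, so Lemma 5.3 applies.

Consider complete runs $\rho=\pi\beta\gamma\cdots$ and $\rho'=\pi\beta'\cdots$, where $\pi$ has length $j-1$. Suppose $\rho$ has no errors after stage $j$, and $\rho'$ has none after stage $j-1$. If (L2) holds, equation (2) and Lemma 5.3(3) give
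$$
\begin{aligned}
K(\rho)&\propto E_mV_m\cdots V_{j+2}\,\big[A(\pi\beta\gamma)A(\pi\beta)\big]\,D(\pi),\\
K(\rho')&\propto E_mV_m\cdots V_{j+2}\,\big[V_{j+1}A(\pi\beta')\big]\,D(\pi).
\end{aligned}\tag{4}
$$

*Necessity.* Assume the program is correct. We show by induction that every live path is a run whose operator $D$ is proportional to a unitary. This holds for the empty path.

Let $\pi\beta$ be live. Then $A(\pi\beta)\neq0$ and $D(\pi)$ is invertible. So $K(\pi\beta)\ne0$, and $\pi\beta$ is a run. By Lemma 5.3(2),
$$D(\pi\beta)^\dagger D(\pi\beta)=\sum_\rho K(\rho)^\dagger K(\rho).$$
Correctness makes each summand a positive multiple of $I$. This completes the induction.

Live paths and runs therefore coincide, so (R1)–(R3) hold after every live path. Condition (L1) follows from $A(\pi\beta)=D(\pi\beta)D(\pi)^{-1}$. For a complete live path, $K(\pi)$ has range in the code space, which gives (L2).

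For (L3), extend $\pi\beta\gamma$ and $\pi\beta'$ to complete runs without further errors. Both lines of (4) are then proportional to $E_mV_m\cdots V_1$. Cancel the isometry on the left and the invertible operator $D(\pi)$ on the right.

*Sufficiency.* Let $\rho$ be a complete run. We induct on the last stage $j$ at which it has an error, with $j=0$ if it has none. For $j=0$, use (L2) and Lemma 5.3(3).

Otherwise $1\le j<m$, and we write $\rho=\pi\beta\gamma\cdots$ as above. By Lemma 5.3(2), the run $\pi$ extends without further errors to a complete run $\rho'=\pi\beta'\cdots$. By induction, $K(\rho')\propto E_mV_m\cdots V_1$. All prefixes of $\rho$ and $\rho'$ are live, so (L3) and (4) give $K(\rho)\propto K(\rho')$. ∎

## C Omitted Proofs in Section 6

**Proof of Lemma 6.2.** Replace each $T$ gate by a CNOT from its wire to a fresh qubit $|0\rangle$, and keep that qubit as an output. This gives a stabilizer circuit $\hat\Gamma$ with $\Gamma_y=(I\otimes\langle y|)\hat\Gamma$.

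The support of $\Gamma$ is a coordinate projection of the set of nonzero positions of $\hat\Gamma$. By Fact 2.1, it is empty or affine, and is computable. If it is empty, $\Gamma=0$. Otherwise, Rad is the solution space of the linear equations $\tau(u,v,w)=0$, with $v,w$ ranging over a basis of $Y$. This gives $r$.

Split $y_0+Y$ into $2^r$ cosets $z+\mathrm{Rad}$. Then
$$\Gamma=\sum_z(I\otimes\langle\chi_z|)\hat\Gamma,\qquad \langle\chi_z|=\sum_{y\in z+\mathrm{Rad}}\omega^{|y|}\langle y|.$$
It remains to construct a stabilizer circuit for each $\langle\chi_z|$.

Let $u^1,\dots,u^d$ be a basis of Rad, and write $y=z\oplus\bigoplus_ax_au^a$. Inclusion–exclusion for XOR gives
$$|y|\equiv|z|+\sum_a\alpha_ax_a-2\sum_{a<c}\alpha_{ac}x_ax_c+4\sum_{a<c<h}\alpha_{ach}x_ax_cx_h\pmod 8,$$
where $\alpha_Q=\sum_i(-1)^{z_i}\prod_{a\in Q}u^a_i$ for an index set $Q$.

Modulo 2, these three kinds of coefficient equal $\tau(u^a,u^a,u^a)$, $\tau(u^a,u^a,u^c)$ and $\tau(u^a,u^c,u^h)$. All of them are therefore even, and
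$$\omega^{|y|}=\omega^{|z|}\prod_a i^{(\alpha_a/2)x_a}\prod_{a<c}(-1)^{(\alpha_{ac}/2)x_ax_c}.$$

Up to the known scalar $2^{d/2}\omega^{|z|}$, these amplitudes are produced by $S$ and $CZ$ gates on $|+\rangle^{\otimes d}$. The injective affine map $x\mapsto y$ is implemented by $|0\rangle$ ancillas, CNOT and $X$. Transposing the resulting circuit gives $\langle\chi_z|$. ∎

**Proof of Proposition 6.4.** Cut the wires of $\Gamma$ at every circuit element and every insertion point, and assign a bit to each piece. The skeleton imposes affine equations on these bits. Their solution set $p_0+L$ is nonempty because $\Gamma^\circ\neq0$. For some $\kappa>0$,
$$\Gamma=\kappa\sum_{p\in p_0+L}\omega^{\theta(p)}\,|\mathrm{out}(p)\rangle\langle \mathrm{in}(p)|,$$
and $\Gamma^\circ$ is the same sum without phases. Here $\theta(p)=|y(p)|+q(p)$. The vector $y(p)$ lists the bits at the $T$ gates, and $q$ is a sum of terms $2p_a$, $4p_a$ and $4p_ap_c$.

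Add up all matrix entries in $\Gamma=\lambda\Gamma^\circ$. This gives $\sum_p\omega^{\theta(p)}=\lambda|L|$. Equality in the triangle inequality forces $\theta$ to be constant modulo 8 on $p_0+L$.

Write $\Delta_uh(p)=h(p\oplus u)-h(p)$. From $\Delta_up_a=u_a(1-2p_a)$ we obtain
$$\Delta_w\Delta_v\Delta_u\,p_a\equiv4u_av_aw_a\pmod8.$$
So the third differences of $2p_a$ and $4p_a$ vanish modulo 8. The same holds for $4p_ap_c$, because $p_ap_c$ is quadratic over $\mathbb F_2$. Since $\theta$ is constant, it follows that $\tau(y(u),y(v),y(w))=0$ for all $u,v,w\in L$.

Changing diagonal gates leaves the affine equations unchanged. Changing $X$ gates alters only their constant terms. Hence the support of the modified circuit is empty or lies in a coset of $y(L)$. Composition with stabilizer circuits can only shrink the support. So either the final support is empty, or its space $Y$ lies in $y(L)$ and $\mathrm{Rad}=Y$. ∎

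## D Omitted Proofs in Section 7

**Proof of Lemma 7.1.** Compute the cubic rank of $\Gamma=K(\beta)J(\pi)\Lambda_j^\dagger$. If it exceeds $b$, report bad. Otherwise expand $\Gamma$ and $G_j$ by Lemma 6.2.

Since $\Lambda_j$ is unitary, $\Gamma$ has the same range as $K(\beta)J(\pi)$. If $\Gamma=0$, the path is neither bad nor live. If $\Gamma\neq0$ and $\beta$ rejects, the path is not live, and it is bad exactly when $\beta$ is error-free.

In the remaining case, (R1) holds exactly when $g_i\Gamma=\pm\Gamma$ for every generator $g_i$ of $E_j$. The signs give the new syndrome $s$. Put
$$M_\beta=(E_j^s)^\dagger\Gamma=A(\pi\beta)\Lambda_j^\dagger.$$
The conclusion of (R3) is $M_\beta\propto G_j$. Condition (L1) is $M_\beta^\dagger M_\beta\propto I$. Condition (L2) says that $s=0$ when $j=m$. All these tests involve stabilizer sums of at most $4^b$ terms, so §2.1 applies. ∎

**Proof of Lemma 7.2.** In the notation above, (L3) reads
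$$M_\gamma\Lambda_{j+1}M_\beta\Lambda_j\ \propto\ G_{j+1}\Lambda_{j+1}M_{\beta'}\Lambda_j.$$
Since $M_\beta$ is proportional to a unitary, this is equivalent to $Q\propto Q'$, where
$$Q=(G_{j+1}^\dagger M_\gamma)\,\Lambda_{j+1},\qquad Q'=\Lambda_{j+1}\,(M_{\beta'}M_\beta^\dagger).$$

Each parenthesized factor is a stabilizer sum of at most $4^b$ terms. The gate $\Lambda_{j+1}$ is diagonal, and each diagonal entry is found by following a basis vector through its circuit. Thus any entry of $Q$ or $Q'$ is computable within the time bound.

Both matrices are invertible by (L1), and in particular nonzero. They therefore fail to be proportional exactly when
$$Q_{xx'}\,Q'_{zz'}\neq Q_{zz'}\,Q'_{xx'}$$
for some $x,x',z,z'\in\mathbb F_2^k$. These four strings are the witness. ∎

**Proof of Theorem 7.3.**

*Size.* An algorithm with time bound $B$ can be translated uniformly into a Boolean circuit of size $B^{O(1)}$. By Lemmas 4.2, 7.1 and 7.2, each stage contributes $2^{O(b)}N^{O(1)}$ gates. The conjunctions $\ell_j$ share their prefixes, and $\Phi$ occurs once.

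*Meaning of the formula.* If some $G_j$ has rank above $b$, both sides of the equivalence are false. Assume this is not so. We claim that $\mathrm{Bug}_b$ is satisfiable exactly when some path is bad or (L3) fails.

Suppose $\Phi(e)$ and $\ell_j$ are true. By Lemmas 4.2 and 7.1 and closure under truncation, $\beta_1\cdots\beta_j$ is a live path with the computed classical state and syndrome. Its error-free extensions are also paths. Hence a true disjunct exhibits a bad path or a failure of (L3).

Conversely, suppose a bad path exists, and take a shortest one. Assign it to the main copies, with all later errors zero. Its proper prefixes are live and not bad, so a disjunct of the first kind is true.

If there is no bad path but (L3) fails, assign $\pi\beta$ to the main copies, again with later errors zero. Assign $\beta'$ and $\gamma$ to shadow copies $j$ and $j+1$, and use the witness from Lemma 7.2. This proves the claim.

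*Conclusion.* If the formula is unsatisfiable, no path is bad and (L3) holds. The excess is then at most $b$, and Theorem 5.4 shows that the program is recovering and correct.

If the program is recovering and correct, Theorem 5.4 gives (R1)–(R3) and (L1)–(L3) on all live paths, and shows that all live paths are runs. If the excess is also at most $b$, no path is bad, and the formula is unsatisfiable. ∎

**Proof of Corollary 7.4.** Replace $\Phi$ by the predicate that accepts exactly the truncations of $e$. This only removes paths, so both hypotheses still hold. The assignment still satisfies the formula. By Theorem 7.3, the restricted program is incorrect. ∎

**Proof of Corollary 7.5.** Membership follows from Theorem 7.3. For hardness, take a Boolean formula $\psi$ with $\psi(0)=0$. Use one unencoded qubit, the stage `if` $\psi(e)$ $\{X\}$, an empty final stage, identity targets and $\Phi=1$. This program is recovering and has excess zero. It is correct exactly when $\psi$ is unsatisfiable. ∎

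## E Omitted Proofs in Section 8

**Proof of Theorem 8.1.** Let $f$ be a polynomial of degree at most 3 in $\nu$ variables over $\mathbb F_2$. Deciding whether $\mathrm{gap}(f)=\sum_x(-1)^{f(x)}$ vanishes is $\mathrm{C_=P}$-complete [20]. We may assume that $f$ is nonconstant and $\nu\ge2$. The gate $O_f=\sum_x(-1)^{f(x)}|x\rangle\langle x|$ has a $\{\mathrm{CNOT},T\}$ circuit of polynomial size, up to sign.

Each construction has an ancilla $c$ in state $|0\rangle$ and uses $\Phi=1$. To *probe* is to apply $X$ to $c$ if a fresh error bit is set, then measure and reset $c$. The first stage begins with a probe, whose outcome is stored as $\mu$.

(1) Use one data qubit, $\nu$ further ancillas and identity targets. After the probe, apply $H^{\otimes\nu}O_fH^{\otimes\nu}$ to these ancillas, then measure and reset them. If $\mu=1$ and all these outcomes are zero, flip the data qubit. Append an empty stage.

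This program is recovering. The only harmful branch has amplitude $2^{-\nu}\mathrm{gap}(f)$, so the program is correct exactly when $\mathrm{gap}(f)=0$.

(2) Let $|u\rangle=|+\rangle^{\otimes\nu}$ and $R=I-2|u\rangle\langle u|$. Put $R'=O_fRO_f$ and
$$U_f=(RO_f)^4=(RR')^2.$$
This operator fixes the nonzero space orthogonal to $|u\rangle$ and $O_f|u\rangle$. So $U_f\propto I$ exactly when $U_f=I$, that is, when $R$ and $R'$ commute. Two such reflections commute exactly when their defining vectors are parallel or orthogonal. They are not parallel because $f$ is nonconstant. Hence $U_f\propto I$ exactly when $\mathrm{gap}(f)=0$.

The reflection $R$ has an exact Clifford+Toffoli circuit of polynomial size, using one extra qubit in an arbitrary state [24, §7]. Using swaps to move every $T$ gate to the first qubit, write
$$U_f\otimes I=C_pT_1C_{p-1}\cdots T_1C_0$$
with Clifford circuits $C_i$. The number $p$ is a multiple of 4. Inserting $T_1^4Z_1=I$ if necessary makes it a multiple of 8.

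Take these $\nu+1$ qubits as the logical qubits. Stage 1 has target $I$ and applies $C_0$ if $\mu=1$. For $1\le i\le p$, stage $i+1$ has target $\Lambda_{i+1}=T_1$. It applies $T_1$, followed by $C_i$ if $\mu=1$.

Conditions (R1) and (R2) hold, since $c$ is always reset and nothing rejects. In each stage after the first, the circuit defining the excess has two $T$ gates and support contained in $\{00,11\}$, where $\tau$ vanishes. So the excess is zero. The overall target is $T_1^p=I$, and the two complete runs apply $I$ and $U_f\otimes I$. The program is therefore correct exactly when $\mathrm{gap}(f)=0$.

(3) Modify construction (2). In each of stages $2,\dots,p+1$, add a probe with outcome $\mu'$, and reject if $\mu\wedge\neg\mu'$. Append an empty stage.

An error-free branch of any of the first $p+1$ stages can now extend a live path only when $\mu=0$, and it then implements its target. The empty stage always implements its target. So (R3) holds. Condition (R1) and zero excess are preserved. The complete runs still apply $I$ or $U_f\otimes I$, and the latter occurs when all error bits are set. Again the program is correct exactly when $\mathrm{gap}(f)=0$. ∎
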